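\documentclass[letterpaper,12pt]{article}
\usepackage{mathptmx}
\usepackage[authoryear,comma]{natbib}
\usepackage{amsmath,amsthm,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\EE}{\mathbb E}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\coNEXP}{\mathrm{coNEXP}}

\title{Identifiability in discrete Bayesian networks with hidden variables has no efficient graphical criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When nothing is assumed about hidden variables, a polynomial-time graphical algorithm decides which causal effects in a Bayesian network are identifiable. Fixing finite state spaces makes more quantities identifiable, and Allman, Rhodes, Stanghellini and Valtorta asked for graphical rules that say which. We show that no efficient rule exists. Deciding whether a given probability table, or a given causal effect, is generically identifiable is coNEXP-hard. This holds even if observable variables are binary, hidden variables have at most three states, and the parameterization is generically finite-to-one. Hence, with no complexity-theoretic assumption, neither identifiability nor its failure has short certificates in general. For graphs of in-degree at most seven the problems are coNP-hard. It is equally hard to decide whether the parameterization is generically $k$-to-one for some $k$. The proof constructs networks whose competing explanations of the data are governed by the solutions of a Boolean formula.
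\end{abstract}

\section{Introduction}

A discrete Bayesian network describes a joint distribution by a directed acyclic graph (DAG) and one conditional probability table for each node. If some variables are hidden, different tables may give the same distribution to the observable variables, and one must ask which features of the network that distribution determines. For causal effects, with no assumptions on state spaces, there is a complete answer. A polynomial-time algorithm, working on the graph alone, returns either a formula for the effect or a subgraph that witnesses its non-identifiability \citep{TP02,HV06,SP06}.

More becomes identifiable once the number of hidden states is known \citep{AMR09,KP14,MGT18}. \citet{ARSV14} examined every binary network in which one hidden variable is a parent of all of at most four observable ones. They showed that each parameterization is generically $k$-to-one for some $k$, and found $k$. Their model 4-3e has $k=4$, because the hidden states can be relabeled separately for the two values of a treatment, and this can reverse the sign of the treatment's effect. As the long-term goal they proposed simple graphical rules for deciding which parameters of a finite-state network are identifiable, and they left open how far this can be achieved. Positive results for larger graphs with one hidden variable include those of \citet{GMRS23} for sparse DAGs, and of \citet{SV13} and \citet{ACS24} for undirected graphs.

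\medskip

In this paper we show that the goal cannot be reached for general DAGs. Generic identifiability of one table, or of the effect of one binary variable on another, is hard for $\coNEXP$, the complement of nondeterministic exponential time. It follows unconditionally that no polynomial-time criterion is both sound and complete. Nor is there a complete calculus with polynomial-length derivations, or a complete family of efficiently checkable obstructions. If in-degrees are bounded, so that all tables are small, the problems remain $\coNP$-hard.

The closest earlier hardness results concern inputs that contain more than a graph and its state spaces. \citet{THK19} proved NP-hardness of causal non-identifiability when context-specific independences are prescribed. For linear structural equation models, \citet{DZBL24} proved that uniqueness of parameters at a \emph{given} covariance matrix is hard for the universal theory of the reals. For generic identifiability they gave a polynomial-space upper bound, as did \citet{ZJ26} for hidden Markov models. In our setting the tables are unrestricted and generic. No entry can be set to zero or tied to another, so the whole instance must be encoded in the graph.

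Our construction starts from the ambiguity in model 4-3e. We attach many hidden binary variables, each of which can be recovered only up to a relabeling that depends on the values of some observable variables. We then add small subnetworks, called tests, that impose inequalities on the distribution. Every relabeling satisfies the polynomial equations of the model, but only some can be realized with nonnegative probabilities. The tests are arranged so that a relabeling which changes the causal effect can be realized exactly when a given formula is true. That real and complex identifiability may differ is known for tensors \citep{ABC18}; here the difference carries the entire computation.

\medskip

Section \ref{sec:defs} defines the problems and states the results. Section \ref{sec:small} analyzes two small models. Section \ref{sec:switch} assembles them into large networks and determines the generic fibers of these networks. Section \ref{sec:hard} encodes formulas and completes the proofs. Section \ref{sec:concl} lists the cases that remain open.

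\section{Discrete DAG models and identifiability problems}\label{sec:defs}

A \emph{DAG model} consists of a DAG, a division of its nodes into observable and hidden ones, and a finite state space for each node. We identify nodes with their variables. The parameter space $\Theta$ contains all choices $\theta$ of conditional probability tables, zero entries included. The polynomial map $\phi^+$ sends $\theta$ to the joint distribution of the observable variables. The \emph{fiber} of $\theta$ is the set of $\theta'\in\Theta$ with $\phi^+(\theta')=\phi^+(\theta)$. A statement holds \emph{generically} if it holds outside a proper algebraic subset of $\Theta$. In particular, a statement that fails on a nonempty open set does not hold generically.

For observable $X$ and $Z$, the causal effect $P(Z\mid do(X=x))$ is computed by deleting the table of $X$ from the product of all tables, setting $X=x$, and summing out the variables other than $Z$. It is \emph{generically identifiable} if it is constant on the fiber of a generic $\theta$.

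A \emph{label swap} permutes the states of a hidden variable in every table where it occurs. A slightly larger symmetry can also be read off the graph. Suppose every variable in a set $B$ is a parent of a hidden variable $H$ and of each child of $H$. A \emph{local label swap} permutes the states of $H$ by a permutation that may depend on the value of $B$. This only reorders the terms of a sum over $H$, so it changes neither $\phi^+(\theta)$ nor any causal effect among observable variables. Note that local label swaps can change the table of a node without parents only by permuting its states.

We consider four decision problems. In each the input is a DAG model, given by its graph and the sizes of its state spaces, with one or two marked nodes in the first two problems.
\begin{enumerate}
\item[(I)] Is the table at a given node generically identifiable up to label swapping? That is, for generic $\theta$, do all points of the fiber have the same table at this node, up to permutations of hidden states?
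\item[(II)] Is a given causal effect $P(Z\mid do(X))$ generically identifiable?
\item[(III)] For generic $\theta$, is every point of the fiber obtained from $\theta$ by local label swaps?
\item[(IV)] Is $\phi^+$ generically $k$-to-one for some $k\in\mathbb N\cup\{\infty\}$?
\end{enumerate}
Hardness always refers to polynomial-time many-one reductions.

\begin{thm}\label{thm:main}
Each of problems (I)--(IV) is $\coNEXP$-hard, even for models in which all observable variables are binary, all hidden variables have two or three states, and generic fibers are finite. For such models with in-degree at most $7$, each is $\coNP$-hard.
\end{thm}

\begin{cor}\label{cor:cert}
None of problems (I)--(IV) lies in $\NP$ or in $\coNP$. In particular, none can be decided in polynomial time.
\end{cor}

\begin{proof}
The nondeterministic time hierarchy theorem gives $\NP\ne\NEXP$ \citep{SFM78}. If a $\coNEXP$-hard problem were in $\coNP$, then $\NEXP\subseteq\NP$. If it were in $\NP$, then $\coNEXP\subseteq\NP\subseteq\EXP\subseteq\coNEXP$. These classes would then be equal and closed under complement, so again $\NEXP=\NP$.
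\end{proof}

We reduce from \emph{dependency quantified Boolean formulas}. Such a formula $\Phi$ has universal variables $u_1,\dots,u_n$, existential variables $v$, a set $I_v\subseteq\{1,\dots,n\}$ for each $v$, and a list of clauses of at most three literals. It is \emph{true} if there are Boolean functions $v=F_v((u_i)_{i\in I_v})$ that satisfy all clauses for all values of the $u_i$. Deciding truth is $\NEXP$-complete \citep{PRA01}. The restriction to clauses of length three is harmless, since one may introduce an existential variable, depending on all the $u_i$, for each gate of a general formula. For $n=0$ the problem is 3-satisfiability, which is $\NP$-complete.

Theorem \ref{thm:main} follows from a more precise statement.

\begin{thm}\label{thm:reduction}
From $\Phi$ one can construct in polynomial time a DAG model with binary observable variables, binary or ternary hidden variables, and finite generic fibers. It has a marked hidden node $Y$ without parents and marked observable nodes $X,Z$. For some integer $k$ the following hold.
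\begin{enumerate}
\item[(a)] If $\Phi$ is false, the fiber of a generic $\theta$ has exactly $k$ points, all obtained from $\theta$ by local label swaps.
\item[(b)] If $\Phi$ is true, there is a nonempty open set of parameters whose fibers have exactly $k$ points. There is also a nonempty open set of $\theta$ whose fibers have more than $k$ points and contain a $\theta'$ with two properties: the distributions of $Y$ under $\theta$ and $\theta'$ differ by more than a label swap, and
$$\delta=P(Z=1\mid do(X=1))-P(Z=1\mid do(X=0))$$
is negative under $\theta$ and positive under $\theta'$.
\end{enumerate}
If $n=0$, the DAG has in-degree at most $7$.
\end{thm}

Indeed, all four problems have the answer yes in case (a) and the answer no in case (b).

\section{Two small models}\label{sec:small}

From now on binary variables take values in $\{0,1\}$, and $\oplus$ denotes addition modulo $2$.

\subsection{Three conditionally independent variables}

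We need a well-known case of the uniqueness theorem of \citet{Kruskal77}. The eigenvector proof is the one in \citet[Section 4.1]{ARSV14}. We include it because we must compare a generic parameter with arbitrary ones.

\begin{defn}
A \emph{decomposition} of a pair $(T_0,T_1)$ of $r\times r$ matrices is an expression
$$T_a=U^TD_aV,\qquad a=0,1,$$
where $D_0,D_1$ are diagonal and $U,V$ are $r\times r$ matrices whose first columns consist of ones. The pair is \emph{simple} if $T_0,T_1$ are invertible and $T_0^{-1}T_1$ has $r$ distinct eigenvalues.
\end{defn}

One may permute the rows of $U,V$ and the diagonal entries of $D_0,D_1$ simultaneously.

\begin{lem}\label{lem:kruskal}
If a simple pair has a decomposition, then it has exactly $r!$, and they differ by such permutations.
\end{lem}

\begin{proof}
In any decomposition all factors are invertible, and $T_0^{-1}T_1=V^{-1}D_0^{-1}D_1V$. So the rows of $V$ are the left eigenvectors of $T_0^{-1}T_1$, scaled to have first entry $1$. They are distinct and determined up to order. Given $V$, the first row of $T_aV^{-1}=U^TD_a$ is the diagonal of $D_a$, and then $U$ is determined.
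\end{proof}

\subsection{The test model}\label{sec:test}

The second model, shown in Figure \ref{fig:test}, has binary inputs $A,L,L'$, binary outputs $M,M'$, and a hidden variable $W$ with three states. For each value of $A$ it is a local hidden variable model in the sense of \citet{Bell64}. We are interested in the conditional distribution
\begin{equation}\label{eq:test}
P(M,M'\mid A,L,L')=\sum_W P(W\mid A)\,P(M\mid W,L)\,P(M'\mid W,L').
\end{equation}

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[>=stealth,every node/.style={circle,draw,minimum size=8mm,inner sep=0pt}]
\node (A) at (0,2.6) {$A$};
\node[dashed] (W) at (0,1.2) {$W$};
\node (L) at (-2.6,1.2) {$L$};
\node (Lp) at (2.6,1.2) {$L'$};
\node (M) at (-1.3,0) {$M$};
\node (Mp) at (1.3,0) {$M'$};
\draw[->] (A)--(W); \draw[->] (W)--(M); \draw[->] (W)--(Mp);
\draw[->] (L)--(M); \draw[->] (Lp)--(Mp);
\end{tikzpicture}
\end{center}
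\caption{The DAG of the test model.}\label{fig:test}
\end{figure}

Given $A=a$, the law of $M$ does not depend on $L'$, nor that of $M'$ on $L$. A conditional distribution with this property is equivalent to the $3\times3$ matrix
$$T_a=\begin{pmatrix}1&\nu^T\\ \mu&\rho\end{pmatrix},$$
where, for $c,c'\in\{0,1\}$, the entries $\mu_c$, $\nu_{c'}$, $\rho_{cc'}$ are the expectations of $(-1)^M$, $(-1)^{M'}$, $(-1)^{M+M'}$ given $A=a$, $L=c$, $L'=c'$. Let $\Sigma(T_a)=\rho-\mu\nu^T$ be the $2\times2$ matrix of covariances, so that $\det\Sigma(T_a)=\det T_a$.

Equation \eqref{eq:test} says that $T_a=U^TD_aV$. Here $D_a=\diag P(W\mid A=a)$, row $w$ of $U$ is
$$\bigl(1,\ \EE[(-1)^M\mid W=w,L=0],\ \EE[(-1)^M\mid W=w,L=1]\bigr),$$
and $V$ is defined likewise from $M'$ and $L'$. Thus parameters of the test model correspond bijectively to decompositions in which the $D_a$ are nonnegative and all entries of $U,V$ lie in $[-1,1]$. We call these decompositions \emph{stochastic}. (The trace of $D_a$ is the upper left entry of $T_a$, which is $1$.) We call a pair \emph{regular} if it is simple and arises from parameters with all entries positive.

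Relabelings act on these matrices in a simple way. Put $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and write $\hat g=\diag(1,g)$ for a $2\times2$ matrix $g$. Exchanging the states of $L$ replaces $T$ by $\hat JT$, and exchanging those of $L'$ replaces $T$ by $T\hat J$. Exchanging the states of $M$ for some values of $L$ replaces $T$ by $\hat gT$ with $g=\diag(\pm1,\pm1)$. For $g,h$ of these forms,
$$\Sigma(\hat gT\hat h)=g\,\Sigma(T)\,h.$$
Applying the \emph{same} relabeling to both members of a regular pair gives a regular pair. The next lemma limits what can happen if only one member is relabeled. Part (a) is related to the sign conditions for nonnegative rank two of \citet{ARSZ15}.

\begin{lem}\label{lem:test}
\begin{enumerate}
\item[(a)] If $T_0,T_1$ are invertible and have a stochastic decomposition, then the eigenvalues of $\Sigma(T_0)^{-1}\Sigma(T_1)$ are real and positive.
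\item[(b)] The regular pairs form an open subset of the $16$-dimensional affine space of pairs whose upper left entries are $1$.
\item[(c)] For each of $g=\diag(-1,1)$ and $g=\diag(1,-1)$, there is a regular pair with $\hat gT_1\hat J=T_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Invertibility forces all three states of $W$ to have positive probability given $A=a$. Hence the covariance matrix $\Gamma_a$ of the indicators of $W=1$ and $W=2$ is positive definite. Form the $2\times2$ matrix $\bar U$ by subtracting row $3$ of $U$ from rows $1$ and $2$ and omitting the first column, and form $\bar V$ likewise. Then $\Sigma(T_a)=\bar U^T\Gamma_a\bar V$. So $\bar U,\bar V$ are invertible, and $\Sigma(T_0)^{-1}\Sigma(T_1)=\bar V^{-1}\Gamma_0^{-1}\Gamma_1\bar V$ is similar to the positive definite matrix $\Gamma_0^{-1/2}\Gamma_1\Gamma_0^{-1/2}$.

(b) Near a regular pair, the eigenvalues of $T_0^{-1}T_1$ stay real, positive and distinct. They and the normalized left eigenvectors vary continuously, giving a diagonal matrix $\Lambda$ and a matrix $V$ with $T_0^{-1}T_1=V^{-1}\Lambda V$. Define $D_0$ and $U$ from $T_0V^{-1}$ as in Lemma \ref{lem:kruskal}, and put $D_1=D_0\Lambda$. This is a decomposition that varies continuously, so the strict inequalities expressing positivity of the parameters persist.

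(c) For $g=\diag(-1,1)$, take $D_0=\frac16\diag(1,2,3)$, $D_1=\frac13\diag(1,1,1)$ and
$$U=\begin{pmatrix}1&1/2&0\\1&-1/2&0\\1&0&1/2\end{pmatrix},\qquad
V=\begin{pmatrix}1&1/2&0\\1&0&1/2\\1&0&0\end{pmatrix}.$$
The resulting pair is regular. The matrices $U\hat g$ and $V\hat J$ are $U$ and $V$ with their first two rows exchanged. Since $D_1$ is scalar, $\hat gT_1\hat J=T_1$. For the other $g$, exchange the last two columns of $U$.
\end{proof}

\section{Models built from switches}\label{sec:switch}

\subsection{Switch systems}

We first describe the combinatorial problems that our networks will encode.

\begin{defn}
A \emph{switch system} has a finite set $N$ of \emph{coordinates} with $0\in N$, a finite set $S$ of \emph{switches}, and a set $C_s\subseteq N$ for each $s\in S$. One switch $m_0$, with $C_{m_0}=\{0\}$, is distinguished. A \emph{setting} $\sigma$ assigns to each $s$ a function $\sigma_s:\{0,1\}^N\to\{0,1\}$ that depends only on the coordinates in $C_s$. Put
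$$\partial_j\sigma_s(x)=\sigma_s(x)\oplus\sigma_s(x\oplus\mathbf e_j).$$
The system also has a list of constraints of two kinds, in which sums are taken in the integers.
\begin{enumerate}
\item An \emph{implication} $s\to_jK$, where $j\in C_s$ and $K\subseteq S\smallsetminus\{s\}$, requires
$$\partial_j\sigma_s(x)\le\sum_{t\in K}\partial_j\sigma_t(x)\quad\text{for all }x.$$
\item A \emph{splitting} $(s,t;j,l)$, where $j,l\in C_s$ are distinct and $C_t=\{j\}$, requires
$$\partial_j\sigma_s(x)+\partial_j\sigma_s(x\oplus\mathbf e_l)=\partial_j\sigma_t(x)\quad\text{for all }x.$$
We call $s$ its \emph{head}. No switch may be the head of two splittings.
\end{enumerate}
A \emph{solution} is a setting that satisfies all constraints.
\end{defn}

A setting is \emph{constant} if every $\sigma_s$ is constant. The $2^{|S|}$ constant settings are always solutions. Since a head has at least two coordinates, neither $m_0$ nor the switch $t$ of a splitting is a head.

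\subsection{The model of a switch system}

The model has an observable binary variable $X_j$ for each $j\in N$, and one further observable binary variable $R$. For each switch $s$ it has a hidden binary variable $Y_s$ and three observable binary variables $Z_{s,1},Z_{s,2},Z_{s,3}$. Their parents are as follows.
\begin{itemize}
\item The variables $Y_{m_0}$, $R$, and $X_j$ for $j\ne0$ have no parents. The only parent of $X_0$ is $Y_{m_0}$.
\item If $s\ne m_0$ is not a head, the parents of $Y_s$ are $X_{C_s}=(X_j)_{j\in C_s}$.
\item The parents of $Z_{s,i}$ are $Y_s$ and $X_{C_s}$.
\end{itemize}

For each constraint $\gamma$ we add a copy of the test model, with a new hidden ternary variable $W_\gamma$. The copy has a set $B_\gamma$ of \emph{context} variables, which are additional parents of all three of $W_\gamma$, $M$ and $M'$. Table \ref{tb:roles} assigns the roles; in it $O_\gamma$ and $O'_\gamma$ are new observable binary variables. In particular, this specifies the parents of $Y_s$ when $s$ is a head.

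\begin{table}[h]
\caption{The test attached to a constraint $\gamma$. For an implication, $C=C_s\cup\bigcup_{t\in K}C_t$.}\label{tb:roles}
\begin{center}
\begin{tabular}{l|ccccc|l}
\hline
Constraint & $A$ & $L$ & $M$ & $L'$ & $M'$ & $B_\gamma$\\
\hline
$s\to_jK$ & $X_j$ & $Y_s$ & $O_\gamma$ & $R$ & $O'_\gamma$ & $X_{C\smallsetminus\{j\}}$ and $(Y_t)_{t\in K}$\\
$(s,t;j,l)$ & $X_j$ & $X_l$ & $Y_s$ & $Y_t$ & $O'_\gamma$ & $X_{C_s\smallsetminus\{j,l\}}$\\
\hline
\end{tabular}
\end{center}
\end{table}

The graph is acyclic. A topological order lists $Y_{m_0}$, then the $X_j$ and $R$, then the remaining $Y_s$ for non-heads $s$, then the tests of splittings, the tests of implications, and the $Z_{s,i}$. The five nodes $Y_{m_0},X_0,Z_{m_0,1},Z_{m_0,2},Z_{m_0,3}$ form an ancestral subgraph, which is model 4-3e of \citet{ARSV14}.

Let $Q_\theta$ be the joint distribution of all variables other than the $W_\gamma$. It is a product of \emph{factors}. These are the joint table $P(Y_{m_0},X_0)$, one conditional distribution $P(M,M'\mid A,L,L',B_\gamma)$ for each test, and the tables of all remaining nodes. The factor of a test is recorded by one pair $(T_0(b),T_1(b))$ for each value $b$ of $B_\gamma$. Different pairs have disjoint sets of parameters. Let $d=\sum_\gamma2^{|B_\gamma|}$ be the total number of pairs.

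For a setting $\sigma$, define $Q_\theta^\sigma$ by substituting $y_s\oplus\sigma_s(x)$ for $y_s$ in $Q_\theta$, for all $s$. It has the same observable marginal as $Q_\theta$. By construction, every factor that involves $Y_s$ also involves all of $X_{C_s}$. So the substitution can be made factor by factor, and each factor becomes a distribution of the same variables, conditioned on the same variables.

We write down the new pairs $(T^\sigma_0(b),T^\sigma_1(b))$. For an implication $s\to_jK$, write $b=(x,y)$ with $y\in\{0,1\}^K$. Let $x^a$ be $x$ extended by $x_j=a$, and let $\sigma_K=(\sigma_t)_{t\in K}$. Then
\begin{equation}\label{eq:imp}
T_a^\sigma(x,y)=\hat J^{\,\sigma_s(x^a)}\;T_a\bigl(x,\,y\oplus\sigma_K(x^a)\bigr).
\end{equation}
For a splitting $(s,t;j,l)$, let $x^{a,c}$ be $b$ extended by $x_j=a$ and $x_l=c$. Then
\begin{equation}\label{eq:split}
T_a^\sigma(b)=\hat g_a\,T_a(b)\,\hat J^{\,\tau_a},
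\end{equation}
where $g_a=\diag\bigl((-1)^{\sigma_s(x^{a,0})},(-1)^{\sigma_s(x^{a,1})}\bigr)$ and $\tau_a$ is the value of $\sigma_t$ when $x_j=a$.

We call $\sigma$ \emph{admissible at $\theta$} if all $d$ pairs $(T^\sigma_0(b),T^\sigma_1(b))$ have stochastic decompositions.

\subsection{Generic fibers}

\begin{thm}\label{thm:fiber}
For generic $\theta$, the fiber of $\theta$ is the disjoint union of the sets
$$\mathcal F_\sigma=\{\theta'\in\Theta: Q_{\theta'}=Q_\theta^\sigma\}$$
over the settings $\sigma$ admissible at $\theta$, and each of these sets has $6^d$ points. Moreover:
\begin{enumerate}
\item[(a)] Every constant setting is admissible. For generic $\theta$ and constant $\sigma$, the points of $\mathcal F_\sigma$ are obtained from $\theta$ by local label swaps.
\item[(b)] Every setting admissible at a generic $\theta$ is a solution.
\item[(c)] Every solution is admissible on a nonempty open subset of $\Theta$, which is defined by conditions on the tables of the tests alone.
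\item[(d)] On some nonempty open subset of $\Theta$, every admissible setting has $\partial_j\sigma_s\equiv0$ for every implication $s\to_jK$.
\end{enumerate}
\end{thm}

\begin{proof}
We impose three conditions on $\theta$:
\begin{itemize}
\item all entries of all tables are positive;
\item for each $s,i$ and each value of $X_{C_s}$, the two states of $Y_s$ give different distributions to $Z_{s,i}$;
\item for every setting $\sigma$, all pairs $(T^\sigma_0(b),T^\sigma_1(b))$ are simple.
\end{itemize}
Each is the non-vanishing of finitely many polynomials. We check that those of the third condition are not identically zero. By \eqref{eq:imp} and \eqref{eq:split}, each pair is the image of some $(T_0(b_0),T_1(b_1))$ under an affine automorphism of the $16$-dimensional space of pairs. By Lemma \ref{lem:test}(b,c), the values of $(T_0(b_0),T_1(b_1))$ include a nonempty open set, whether or not $b_0=b_1$. Since simple pairs are dense, the conditions are generic.

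Now let $\theta'$ be any point of the fiber of $\theta$.

\smallskip
\emph{Step 1: the tables of the $Z_{s,i}$.}
Fix $s$ and a value $x$ of $X_{C_s}$, and put $\zeta_i=(-1)^{Z_{s,i}}$. The observable distribution determines the $2\times2$ matrices
$$E_a=\EE\left[\,\mathbf 1\{Z_{s,3}=a\}\begin{pmatrix}1&\zeta_2\\ \zeta_1&\zeta_1\zeta_2\end{pmatrix}\ \middle|\ X_{C_s}=x\right],\qquad a=0,1.$$
The $Z_{s,i}$ are independent given $Y_s$ and $X_{C_s}$. So each of $\theta$ and $\theta'$ gives a decomposition of $(E_0,E_1)$. In it, row $y$ of $U$ is $(1,\EE[\zeta_1\mid y,x])$, row $y$ of $V$ is $(1,\EE[\zeta_2\mid y,x])$, and $D_a$ has entries $P(Y_s=y\mid x)P(Z_{s,3}=a\mid y,x)$. The first two conditions on $\theta$ make the pair simple. By Lemma \ref{lem:kruskal} there is a unique $\sigma_s(x)\in\{0,1\}$ with
$$P_{\theta'}(Z_{s,i}\mid y,x)=P_\theta(Z_{s,i}\mid y\oplus\sigma_s(x),x)\qquad(i=1,2,3;\ y=0,1).$$
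This defines a setting $\sigma$.

\smallskip
\emph{Step 2: the distribution $Q_{\theta'}$.}
Fix the values of all observable variables other than the $Z_{s,i}$. The joint probabilities of these values with $(Z_{s,1})_{s\in S}$ arise from their joint probabilities with $(Y_s)_{s\in S}$ through a linear map. That map is the Kronecker product of the $2\times2$ tables of the $Z_{s,1}$, and is therefore invertible. Together with Step 1, this gives $Q_{\theta'}=Q_\theta^\sigma$. So the fiber is the union of the $\mathcal F_\sigma$ over all settings. The union is disjoint, because distinct settings give distinct tables to the $Z_{s,i}$.

\smallskip
\emph{Step 3: counting.}
The distribution $Q_\theta^\sigma$ is positive, so it determines its factors. Thus $\theta'\in\mathcal F_\sigma$ if and only if each factor of $\theta'$ equals the corresponding factor of $Q_\theta^\sigma$. For the factors outside the tests, exactly one choice of tables achieves this. For the tests, it amounts to choosing a stochastic decomposition of each of $d$ simple pairs. By Lemma \ref{lem:kruskal}, each pair has either none or six. Hence $\mathcal F_\sigma$ has $6^d$ points if $\sigma$ is admissible, and is empty otherwise.

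\smallskip
\emph{Proof of (a).}
If $\sigma$ is constant, ordinary label swaps at the $Y_s$ carry $\theta$ to a point of $\mathcal F_\sigma$. By Step 3, the other points differ from this one by permuting the states of each $W_\gamma$ separately for each value of $B_\gamma$. These are local label swaps.

\smallskip
\emph{Proof of (b).}
We apply Lemma \ref{lem:test}(a) both to the pairs of $\theta$ and to the relabeled pairs.

Suppose $\sigma$ violates an implication $s\to_jK$ at $x$. Then $\sigma_K(x^0)=\sigma_K(x^1)$ and $\sigma_s(x^0)\ne\sigma_s(x^1)$. Put $b=(x,\sigma_K(x^0))$. By \eqref{eq:imp},
$$\det T_0^\sigma(x,0)\,\det T_1^\sigma(x,0)=-\det T_0(b)\,\det T_1(b)<0,$$
so $\sigma$ is not admissible.

Next consider a splitting $(s,t;j,l)$ and a context $b$. Put $\Sigma_a=\Sigma(T_a(b))$, $\alpha_c=\partial_j\sigma_s(x^{0,c})$ and $\beta=\tau_0\oplus\tau_1$. By \eqref{eq:split}, the matrix $\Sigma(T_0^\sigma(b))^{-1}\Sigma(T_1^\sigma(b))$ is similar to
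$$\Sigma_0^{-1}\,g\,\Sigma_1J^\beta,\qquad g=g_0g_1=\diag\bigl((-1)^{\alpha_0},(-1)^{\alpha_1}\bigr).$$
If $\sigma$ is admissible, its determinant is positive, so $\alpha_0+\alpha_1+\beta$ is even. If $(\alpha_0,\alpha_1,\beta)=(1,1,0)$, the matrix is $-\Sigma_0^{-1}\Sigma_1$ and has negative eigenvalues, which is also excluded. The remaining triples are $(0,0,0)$, $(1,0,1)$ and $(0,1,1)$. In each of them $\alpha_0+\alpha_1=\beta$, as the splitting requires.

\smallskip
\emph{Proof of (c).}
Let $\sigma$ be a solution. It suffices to choose regular pairs $(T_0(b),T_1(b))$ for which all the relabeled pairs are regular too. By Lemma \ref{lem:test}(b), the relabeled pairs then stay regular under small changes of the tables.

For a splitting, keep the notation above. Multiplying both members of the relabeled pair by $\hat g_0$ on the left and $\hat J^{\,\tau_0}$ on the right gives $(T_0(b),\,\hat gT_1(b)\hat J^{\,\beta})$. If $(\alpha_0,\alpha_1,\beta)=(0,0,0)$, any regular pair will do. In the other two cases use the pair of Lemma \ref{lem:test}(c).

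For an implication, fix $x$ and a regular pair $(T_0^*,T_1^*)$. Since $\sigma$ is a solution, $\sigma_s(x^0)\ne\sigma_s(x^1)$ implies $\sigma_K(x^0)\ne\sigma_K(x^1)$. So there is a linear form $\lambda:\{0,1\}^K\to\{0,1\}$, modulo $2$, with
$$\lambda(\sigma_K(x^0))\oplus\lambda(\sigma_K(x^1))=\sigma_s(x^0)\oplus\sigma_s(x^1).$$
Set $T_a(x,y)=\hat J^{\,\lambda(y)}T_a^*$. By \eqref{eq:imp}, $T_a^\sigma(x,y)=\hat J^{\,\epsilon}\,T_a^*$ with
$$\epsilon=\sigma_s(x^a)\oplus\lambda(y)\oplus\lambda(\sigma_K(x^a)).$$
This exponent does not depend on $a$, so the relabeled pair is regular.

\smallskip
\emph{Proof of (d).}
The two members of a regular pair have determinants of the same sign, and multiplying both by $\hat J$ reverses that sign. So the set of $\theta$ with all $\det T_a(b)>0$ is nonempty and open. On it, \eqref{eq:imp} shows that $\det T_a^\sigma(x,y)$ has sign $(-1)^{\sigma_s(x^a)}$. By Lemma \ref{lem:test}(a), admissibility forces $\sigma_s(x^0)=\sigma_s(x^1)$.
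\end{proof}

\begin{rem}
Take the single switch $m_0$ and the single constraint $m_0\to_0\emptyset$. This adds four variables to model 4-3e. The generic fiber has $2\cdot6$ points, so the enlarged model is generically identifiable up to ordinary label swapping. Inequalities alone remove the extra solutions of model 4-3e. Indeed, if complex tables are allowed, the decomposable pairs form a constructible set that is Zariski dense by Lemma \ref{lem:test}(b,c). So in any switch system, \emph{every} setting contributes to the generic complex fiber.
\end{rem}

\section{Hardness of identifying parameters and causal effects}\label{sec:hard}

\subsection{Encoding a formula}

Given $\Phi$, take the coordinates $N=\{0,1,\dots,n,*\}$ and the following switches.
\begin{itemize}
\item A \emph{master} $m_j$ for each $j\in N$, with $C_{m_j}=\{j\}$.
\item A \emph{link} $p_j$ for each $j\ne0$, with $C_{p_j}=\{0,j\}$.
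\item A switch for each literal. For $s\in\{u_i,\bar u_i\}$ put $C_s=\{0,i\}$ and $l(s)=i$. For $s\in\{v,\bar v\}$ with $v$ existential, put $C_s=\{0,*\}\cup I_v$ and $l(s)=*$.
\item A \emph{guard} $s_*$, with $C_{s_*}=\{0,*\}$ and $l(s_*)=*$.
\end{itemize}
The constraints are:
\begin{enumerate}
\item[(C1)] the splitting $(s,m_0;0,l(s))$, for $s$ a literal or the guard;
\item[(C2)] $m_0\to_0\{z,\bar z\}$, for each variable $z$ of $\Phi$;
\item[(C3)] $m_0\to_0\{s_*\}\cup K$, for each clause $K$ of $\Phi$, viewed as a set of literals;
\item[(C4)] the splitting $(p_j,m_j;j,0)$, for each $j\ne0$;
\item[(C5)] $s\to_j\{m_j\}$, for each switch $s$ that is not a master and each $j\in C_s$.
\end{enumerate}
The first three encode $\Phi$. The last two ensure that all switches are constant whenever $m_0$ is.

\begin{lem}\label{lem:formula}
If $\Phi$ is false, every solution of this system is constant. If $\Phi$ is true, there is a solution with $\sigma_{m_0}(x)=x_0$.
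\end{lem}

\begin{proof}
Suppose $\sigma$ is a non-constant solution. By (C5), some $\sigma_{m_j}$ is non-constant. If $j\ne0$, then (C4) shows that $\partial_j\sigma_{p_j}$ depends on $x_0$. Hence so does $\sigma_{p_j}$, and (C5) shows that $\sigma_{m_0}$ is non-constant. In all cases $\partial_0\sigma_{m_0}\equiv1$.

For $s$ a literal or the guard, put $f_s=\partial_0\sigma_s$. This is a function of the coordinates in $C_s\smallsetminus\{0\}$, and (C1) gives
$$f_s(x)+f_s(x\oplus\mathbf e_{l(s)})=1.$$
By (C2), $f_z+f_{\bar z}\ge1$ everywhere. The values of $f_z+f_{\bar z}$ at $x$ and $x\oplus\mathbf e_{l(z)}$ add up to $2$, so in fact $f_{\bar z}=1-f_z$.

Fix the value of $x_*$ at which $f_{s_*}=0$. Each $f_{u_i}$ is a non-constant function of $x_i$ alone, so we may use $u_i=f_{u_i}(x_i)$ as coordinates in place of the $x_i$. Each $f_v$ then becomes a function $F_v$ of $(u_i)_{i\in I_v}$. By (C3), these functions satisfy every clause for all values of the $u_i$. Thus $\Phi$ is true.

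Conversely, suppose the functions $F_v$ witness that $\Phi$ is true. Define
$$f_{u_i}=x_i,\qquad f_v=F_v\bigl((x_i)_{i\in I_v}\bigr)\oplus x_*,\qquad f_{\bar z}=1-f_z,\qquad f_{s_*}=x_*.$$
Set $\sigma_s=x_0f_s$ for the literals and the guard, $\sigma_{m_j}=x_j$, and $\sigma_{p_j}=x_0x_j$. Then (C1), (C2) and (C4) hold by inspection, and (C5) holds because $\partial_j\sigma_{m_j}\equiv1$. Constraint (C3) is met by the guard when $x_*=1$, and by a true literal when $x_*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Take the model of this switch system, with $Y=Y_{m_0}$, $X=X_0$, $Z=Z_{m_0,1}$ and $k=2^{|S|}6^d$. Its graph can be written down in polynomial time, and its generic fibers are finite by Theorem \ref{thm:fiber}. If $n=0$, a context consists of at most one $X_j$ and four $Y_t$, so no node has more than seven parents.

If $\Phi$ is false, Lemma \ref{lem:formula} and Theorem \ref{thm:fiber}(a,b) show that the settings admissible at a generic $\theta$ are exactly the constant ones. This gives (a).

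Suppose $\Phi$ is true. Let $\theta$ be a generic point of the open set in Theorem \ref{thm:fiber}(d), and let $\sigma$ be admissible at $\theta$. Applying (d) to the implications (C5) shows that all switches other than the masters are constant. Since $\sigma$ is a solution, (C1) and (C4) show that the masters are constant too. So the fiber has exactly $k$ points.

Now let $\sigma$ be the solution given by Lemma \ref{lem:formula}. By Theorem \ref{thm:fiber}(c), it is admissible on an open set that places no restriction on the tables of $Y$, $X$ and $Z$. At generic points of that set the fiber has more than $k$ points. For these three tables we borrow the numerical example of \citet[Section 6]{ARSV14}. With rows indexed by $Y$ and columns by $X$, it is
$$P(Y,X)=\frac1{25}\begin{pmatrix}4&6\\14&1\end{pmatrix},\qquad
P(Z=1\mid Y,X)=\begin{pmatrix}3/5&2/5\\1/5&1/10\end{pmatrix}.$$
Since $\sigma_{m_0}(x)=x_0$, passing to $\theta'\in\mathcal F_\sigma$ exchanges the two entries in the second column of each matrix. The distribution of $Y$ changes from $(2/5,3/5)$ to $(1/5,4/5)$. As $\{Y,X,Z\}$ is ancestral,
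$$\delta=\sum_yP(Y=y)\bigl(P(Z=1\mid y,X=1)-P(Z=1\mid y,X=0)\bigr),$$
and this changes from $-7/50$ to $3/50$. The required inequalities are strict, so they hold for all nearby tables. Removing the non-generic points leaves the open set claimed in (b).
\end{proof}

\subsection{Larger observable state spaces}

Identifiability theorems often assume that observable variables have many more states than hidden ones. That assumption does not make parameter identifiability tractable.

\begin{prop}\label{prop:large}
Fix $q\ge2$. The hardness statements of Theorem \ref{thm:main} for problems (I), (III) and (IV) remain true for models whose observable variables all have $q$ states and no children, and whose hidden variables have at most three states.
\end{prop}

\begin{proof}
In the model of Theorem \ref{thm:reduction}, make each of the $e$ observable variables hidden. Give each of them three new observable children, with $q$ states and no other parents. Write the parameters as $(\theta,\eta)$, where $\eta$ consists of the new tables.

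Let $(\theta,\eta)$ be generic and let $(\theta',\eta')$ lie in its fiber. Coarsen each new child to the indicator of its first state, and repeat Steps 1 and 2 of the proof of Theorem \ref{thm:fiber}, now with no conditioning. After label swaps at the $e$ formerly observable variables, the coarsened tables of $\eta'$ and $\eta$ agree, and $\theta'$ lies in the old fiber of $\theta$. The joint distribution of a child and a coarsened sibling then determines the full table of that child, since the sibling's coarsened table is invertible and the parent's distribution is positive. So $\eta'=\eta$.

The new fiber therefore consists of the points $(\theta',\eta)$, with $\theta'$ in the old fiber, and their images under these label swaps. It is $2^e$ times as large as the old fiber and contains the same distributions of $Y$. Hence the answers to (I), (III) and (IV) are still yes when $\Phi$ is false and no when it is true.
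\end{proof}

\section{Conclusion}\label{sec:concl}

Fixing the state spaces of hidden variables turns causal identification from a polynomial-time problem into a provably intractable one. The difficulty is not caused by excess parameters or by hard elimination problems. Our models are generically finite-to-one, and every candidate explanation of the data can be computed from eigenvectors of $2\times2$ and $3\times3$ matrices. What is hard is deciding whether some competing explanation has nonnegative entries. A complete and efficient theory must therefore restrict the graph, for instance by limiting the number of hidden variables.

Three questions remain open. First, our tests use hidden variables with three states, and we do not know whether hardness persists when all variables are binary. Second, our models always admit local label swaps. Theorem \ref{thm:main} thus covers a single table up to ordinary label swapping, and the whole parameter up to local label swapping, but not the whole parameter up to ordinary label swapping. Third, we have not determined the exact complexity. Problem (II) can be written as a sentence about real numbers of exponential length with a bounded number of quantifier alternations, in the manner of \citet{DZBL24}. It is therefore decidable in exponential space \citep{Renegar92}, which leaves a gap above $\coNEXP$.

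\end{document}
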